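\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Multi-Pass Lower Bounds and Better Sparsifiers for Load-Balancing\\ via Matching-Contractors}
\author{Claude}
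\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In load-balancing, each client of an $n$-vertex bipartite graph must be assigned to an adjacent server so that the busiest server gets as few clients as possible. Assadi, Bernstein, Langley, Lau, and Wang used graphs called Matching-Contractors to prove that one pass and $\Ot(n)$ space cannot give an $n^{1/4-o(1)}$-approximation. They left the case of several passes open.

\medskip

We show that polynomial hardness survives any constant number of passes: a $p$-pass semi-streaming algorithm cannot achieve ratio $n^{(2p)^{-O(p)}}$. A polylogarithmic ratio needs $\Omega(\log\log n/\log\log\log n)$ passes. We also show that, for constant $p$, an $n^{o(1)}$-approximation needs $n^{1+1/(2^p-1)-o(1)}$ space. For one pass this is $n^{2-o(1)}$, which is optimal. The proofs rest on two new families of Matching-Contractors with very large matchings.

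\medskip

Finally, we narrow the single-pass gap from above. Every graph has an $O(n^{0.317})$-approximate load-balancing sparsifier with $O(n)$ edges, and one pass with $\Ot(n)$ space gives an $O(n^{0.3293})$-approximation. The best earlier exponents, due to Hoppenworth, Mahabadi, and Tarnawski, were $15/46>0.326$ and $1/3$, respectively.
\end{abstract}

\section{Introduction}

An instance of \textbf{load-balancing} is a bipartite graph $G=(L,R,E)$ with \emph{clients} $L$ and \emph{servers} $R$. Each client has to pick one adjacent server. The load of a server is the number of clients that pick it, and the objective is the largest load. The problem is also known as the semi-matching problem.

We consider it in the streaming model. The edges of an $n$-vertex graph are read in a fixed order, in one or more passes, and the algorithm then outputs an assignment. A \emph{semi-streaming} algorithm uses $\Ot(n)$ bits of memory. Konrad and Ros\'en~\cite{KR13} began the study of load-balancing in this model, and a constant ratio is now achievable in $O(\log n)$ passes~\cite{ABL23}. For a single pass, Assadi, Bernstein, Langley, Lau, and Wang~\cite{ABLLW25} proved that ratio $n^{1/4-O(\eps)}$ requires $n^{1+\Omega(\eps^2)}$ space. Hoppenworth, Mahabadi, and Tarnawski~\cite{HMT26} recently achieved ratio $\Ot(n^{1/3})$ in one pass.

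The hard instances of~\cite{ABLLW25} become easy with a second pass, and also with $\Ot(n^{3/2})$ space. To our knowledge, nothing has ruled out a two-pass semi-streaming $2$-approximation. Multi-pass lower bounds are posed as an open direction in~\cite{ABLLW25}.

\subsection{Our Contributions}

Our main result extends polynomial hardness from one pass to many. Throughout, randomized algorithms must succeed with probability at least $\frac23$, and $n$ is sufficiently large.

\begin{result}\label{res:passes}
There is an absolute constant $c$ with the following property. Let $p\geq1$ and $\gamma:=(2p)^{-cp}$, and suppose $\gamma\geq1/\sqrt{\log n}$. Every $p$-pass algorithm that finds an $n^{\gamma}$-approximate assignment uses at least $n^{1+\gamma}$ bits of space.
\end{result}

Hence a semi-streaming algorithm needs $\Omega(\log\log n/\log\log\log n)$ passes for a constant ratio, and even for ratio $2^{\sqrt{\log n}}$.

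\subsubsection*{Space Lower Bounds}

For a smaller, but still polynomial, ratio we obtain much larger space bounds.

\begin{result}\label{res:space}
For every integer $p\geq1$ and every $\eps>0$ there is $\delta>0$ such that every $p$-pass algorithm that finds an $n^{\delta}$-approximate assignment uses at least $n^{1+1/(2^p-1)-\eps}$ bits of space.
\end{result}

For $p=1$, an $n^{o(1)}$-approximation thus needs $n^{2-o(1)}$ bits, nearly the size of the adjacency matrix. Results~\ref{res:passes} and~\ref{res:space} also bound the communication of two-party protocols with $p$ messages.

\subsubsection*{Sparsifiers and Single-Pass Algorithms}

By~\cite{ABLLW25}, one-way communication for this problem is equivalent to \emph{load-balancing sparsification} (see Section~\ref{sec:prelim}). The best known sparsifiers of near-linear size have ratio $\Ot(n^{15/46})$ and $O(n\log^3n)$ edges~\cite{HMT26}. We improve both parameters. Let
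\[
\theta:=\frac{3-\sqrt3}{4}=0.31698\ldots,\qquad \sigma:=\frac{1+\theta}{4}=0.32924\ldots.
\]

\begin{result}\label{res:sparsifier}
For every $\eps>0$, every graph with $n$ clients has an $n^{\theta+\eps}$-sparsifier with $O_\eps(n)$ edges. Consequently, a deterministic one-way protocol achieves ratio $O(n^{0.317})$ with $O(n\log n)$ bits.
\end{result}

\begin{result}\label{res:algorithm}
For every $\eps>0$, a randomized single-pass algorithm with $\Ot(n)$ space finds an $O(n^{\sigma+\eps})$-approximate assignment with probability $1-O(1/n)$.
\end{result}

We do not raise the single-pass exponent $\frac14$ of~\cite{ABLLW25}, which~\cite{HMT26} conjecture to be optimal for sparsifiers. The true exponent now lies in $[\frac14,\theta]$ for one-way communication and in $[\frac14,\sigma]$ for one pass. Our algorithms are not claimed to run in polynomial time.

\subsection{Previous Work}

Matching-Contractors, and the way one of them yields a one-way lower bound, are due to~\cite{ABLLW25}. Placing a smaller hard instance on each edge of a Ruzsa--Szemer\'edi graph is due to Konrad and Naidu~\cite{KN24} and to Assadi, Konrad, Naidu, and Sundaresan~\cite{AKNS24}. The latter obtain the exponent $1+1/(2^p-1)$ for maximal independent set. Liu, Naidu, Nguyen, and Sundaresan~\cite{LNNS26} use such nesting for $(1-\eps)$-approximate matching. The system of tables in Section~\ref{sec:lb} and the level-by-level information argument are essentially theirs. We give a full proof because we need growing $p$ and the two-party case. What is new in our lower bounds is the contractors that can be nested, and the reduction to load-balancing.

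Our first construction borrows nearly orthogonal directions from the Ruzsa--Szemer\'edi graphs of~\cite{FLNRRS02} and their streaming variants~\cite{GKK12,Kap13}. Our second adapts the geometric construction of Alon, Moitra, and Sudakov~\cite{AMS12}: the induced matchings of their nearly complete graph become our clients.

In Result~\ref{res:algorithm}, grouping clients by a first server and balancing within each group comes from~\cite{KR13} and its streaming version in~\cite{HMT26}. Sampling servers to estimate the size of a union is standard for coverage problems; see~\cite{MV17}.

\subsection{Roadmap and Technical Overview}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:constructions} constructs the contractors. In those of~\cite{ABLLW25}, a matching covers only $\sqrt m$ of the $m$ clients. Once the relevant matching is known, an algorithm can spend $\sqrt m$ times more memory on each remaining client, which defeats nesting. We therefore build contractors in which the number of matchings is a large power of the ratio between $m$ and the matching size.

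Section~\ref{sec:lb} nests $p$ contractors. Each pass can discover the relevant matchings at only one more level. The set of relevant clients shrinks at every level, so each contractor must contract by more than the total shrinkage of the levels inside it.

Section~\ref{sec:sparsifier} analyzes a greedy sparsifier. A random client is determined by any stored matching that covers it, together with its partner in that matching. This gives a system of entropy inequalities, which we solve to get $\theta$. One of these inequalities is an entropy form of the dispersion lemma of~\cite{HMT26}.

Section~\ref{sec:stream} gives the streaming algorithm. It sends up to $D$ edges per client to the greedy sparsifier and loses a factor $D$ on them. For clients with more edges, sampling the servers improves the ratio $\Ot(n^{1/3})$ to $\Ot((n/D)^{1/3})$. Balancing the two cases gives $\sigma$.

\section{Preliminaries}\label{sec:prelim}

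\paragraph{Graphs.} Graphs are simple, and each edge appears once per pass. We write $N_G(X)$ for the neighborhood of $X$ and $L(M)$ for the clients of a matching $M$. A set of the form $L(M)$ is \textbf{matchable}. The optimal maximum load is $\opt(G)$. A subgraph $H$ of $G$ is an \textbf{$\alpha$-sparsifier} if $|N_H(X)|\geq|X|/\alpha$ for every $X$ that is matchable in $G$.

\begin{proposition}[{\cite{KR13}; \cite[Section 3]{ABLLW25}}]\label{prop:known}
If $H$ is an $\alpha$-sparsifier of $G$, then $\opt(H[C\cup R])\leq\lceil\alpha\rceil\cdot\opt(G[C\cup R])$ for all $C\subseteq L$. If Alice sends an $\alpha$-sparsifier of her edges to Bob, he can output a $(\lceil\alpha\rceil+1)$-approximate assignment for the union of their graphs.
\end{proposition}

We use Matching-Contractors with explicit parameters.

\begin{definition}
An \textbf{$(m,k,r,s)$-contractor} is a bipartite graph $G$ with at most $m$ vertices per side whose edges are partitioned into $k$ matchings $M_1,\ldots,M_k$ of size $r$, such that $|N_{G\setminus M_i}(L(M_i))|\leq s$ for all $i$.
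\end{definition}

\paragraph{Probability.} Logarithms are in base two. We use Hoeffding's inequality: a sum of $d$ independent variables, each in an interval of length $b$, deviates from its mean by more than $z$ with probability at most $2e^{-2z^2/(db^2)}$. We also use Chernoff bounds for a sum $S$ of independent indicators: $\Pr[S\geq2\mu]\leq e^{-\mu/3}$ if $\Exp S\leq\mu$, and $\Pr[S\leq\mu/2]\leq e^{-\mu/8}$ if $\Exp S=\mu$. Entropy is denoted by $\HH$. For a random variable $I$ and positive weights $w$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\HH(I)+\Exp\log w(I)\leq\log\sum\nolimits_iw(i).
\end{equation}

\subsection{Multi-Round Communication Complexity}

The following model covers both streaming algorithms and two-party protocols.

\begin{definition}
In a \textbf{$p$-phase protocol}, the input consists of edge sets $\cE_0,\ldots,\cE_p$. Each is given to one player, and consecutive sets go to different players. The players share randomness and write on a blackboard in phases $1,\ldots,p+1$, with speakers and message lengths fixed in advance. The holder of $\cE_{j-1}$ is silent in phase $j$. The output is written in phase $p+1$. The \textbf{cost} $\|\pi\|$ of a protocol $\pi$ counts the bits of the first $p$ phases only.
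\end{definition}

\begin{observation}\label{obs:simulation}
A $p$-pass algorithm with space $S$ gives a $p$-phase protocol of cost $p^2S$. A two-party protocol with $p$ alternating messages, whose last receiver outputs the answer, gives a $p$-phase protocol of the same cost.
\end{observation}
\begin{proof}
For an algorithm, use $p+1$ players and the stream $\cE_p,\cE_{p-1},\ldots,\cE_0$. Each player posts the memory state after each of its turns. For $j\leq p$, end phase $j$ with the turn of $\cE_j$ in pass $j$. Then every phase $j\leq p+1$ has one turn for each set other than $\cE_{j-1}$. For two parties, give $\cE_j$ to the first speaker if $j$ is odd and to the other party if $j$ is even, and let message $j$ be phase $j$.
\end{proof}

\section{Constructions of Matching-Contractors with Large Matchings}\label{sec:constructions}

In the first family, $m/r$ is at most a fixed power of the contraction $r/s$, however many matchings we ask for.

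\begin{theorem}\label{thm:torus}
There is an absolute constant $c_0$ such that for all integers $\ell\geq1$ and $K\geq2$ there is an $(m,k,r,s)$-contractor with $s\geq1$ and
\[
k\geq2^{K\ell},\qquad m/r\leq2^{7\ell},\qquad r/s\geq2^{\ell-1},\qquad\log m\leq c_0K\ell\log K.
\]
\end{theorem}

The second family contracts less, but has nearly quadratically many edges.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there is $\delta>0$ such that for all large $m$ there is an $(m,k,r,s)$-contractor with $k,r\geq m^{1-\eps}$ and $r/s\geq m^{\delta}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:torus}}

Let $w:=48$ and $d:=15000K$. Choose $U\subseteq\{\pm1\}^d$ greedily so that $|\langle u,u'\rangle|\leq d/w$ for distinct $u,u'\in U$. By Hoeffding's inequality, each chosen vector excludes at most a $2e^{-d/(2w^2)}$ fraction of the cube. So we can have $|U|\geq e^{d/4608}/2\geq4^{K+1}$. After negating some vectors, $u_1=1$ for all $u\in U$.

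Let $L_0:=\mathbb{Z}_{wd}^d$. For $x\in L_0$, let $\chi(x)\in\{0,\ldots,w-1\}$ be $x_1$ modulo $w$, and let $R_0:=\{y\in L_0:\chi(y)=0\}$. For $u\in U$ define the following, with inner products taken modulo $wd$:
\begin{align*}
f_u(x)&:=x-\chi(x)\,u\in R_0,\\
P_u&:=\{x\in L_0:\langle x,u\rangle\in\{0,\ldots,d-1\}\},\\
Y_u&:=\{y\in R_0:\langle y,u\rangle\in\{-d,\ldots,2d-1\}\}.
\end{align*}

\begin{lemma}[Contraction Property]\label{lem:gadget}
The map $f_u$ is a bijection from $P_u$ to $R_0$. For $u'\neq u$ we have $f_{u'}(P_u)\subseteq Y_u$. Moreover, $|Y_u|=|R_0|/16$.
\end{lemma}
\begin{proof}
The preimages of $y$ under $f_u$ are $y+ju$ for $0\leq j<w$. Their inner products with $u$ are $\langle y,u\rangle+jd$, so exactly one of them lies in $P_u$. Applying $f_{u'}$ changes $\langle x,u\rangle$ by $\chi(x)\langle u',u\rangle$, which is less than $d$ in absolute value. Finally, the second coordinate of $y\in R_0$ is unrestricted. Hence $\langle y,u\rangle$ is uniform modulo $wd$ for uniform $y\in R_0$, and $|Y_u|=3|R_0|/w$.
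\end{proof}

We amplify the contraction with a code. Choose $\mathcal{C}\subseteq U^\ell$ greedily so that distinct words differ in at least $\ell/2$ positions. Each word excludes at most $2^\ell|U|^{\ell/2}$ words, so $k:=|\mathcal{C}|\geq(|U|/4)^{\ell/2}\geq2^{K\ell}$.

The clients are $L:=L_0^\ell$, and the servers are a separate copy $R$ of $R_0^\ell$. For $a\in\mathcal{C}$, let $P_a:=\prod_iP_{a_i}$, and let $f_a$ apply $f_{a_i}$ in position $i$. Let $Y_a$ contain the servers whose $i$-th entry lies in $Y_{a_i}$ for at least $\ell/2$ positions $i$. Its size $s$ does not depend on $a$, and $1\leq s\leq2^\ell16^{-\ell/2}|R|=2^{-\ell}|R|$. Put
\[
M_a:=\{(x,f_a(x)):x\in P_a,\ f_a(x)\notin Y_a\}.
\]
By Lemma~\ref{lem:gadget}, this is a matching of size $r:=|R|-s\geq|R|/2$. For $a'\neq a$, every edge of $M_{a'}$ at a client of $P_a$ ends in $Y_a$. So the matchings are edge-disjoint and form an $(m,k,r,s)$-contractor with $m:=|L|$. We have $r/s\geq2^{\ell-1}$, $m/r\leq2\cdot48^\ell\leq2^{7\ell}$, and $\log m=\ell d\log(wd)=O(K\ell\log K)$. \qed

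\subsection{Proof of Theorem~\ref{thm:dense}}

Fix an integer $q\geq2$ with $\log q\geq(1-\eps/2)\log(96q)$. Let $d:=\lfloor\log m/\log(96q)\rfloor$ and $V:=[q]^d$. Then $|V|\geq2m^{1-\eps}$ for large $m$.

Let $\mu$ be the mean of $\|a-b\|^2$ over $a,b\in V$. Call $(a,b)$ \emph{typical} if $\|a-b\|^2$ is within $d$ of $\mu$. By Hoeffding's inequality, at most an $\eta:=2e^{-2d/q^4}$ fraction of pairs are atypical. Call $a$ \emph{good} if it has at most $s:=2\eta|V|$ atypical partners $b$. At least half of $V$ is good. For large $m$ we have $\eta\leq\frac14$, so for each good $a$ we can select $r:=\lceil|V|/2\rceil$ typical partners.

An integer vector of squared length at most $2d$ has $\ell_1$-norm at most $2d$. There are at most $2^d\binom{3d}{d}\leq16^d$ such vectors. Greedy coloring therefore gives a map $\phi:V\to[16^d]$ under which distinct points of the same color have squared distance more than $2d$.

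The servers are the points of $V$. The clients are the distinct triples
\[
x(a,b):=\big(a+b,\ \|a-b\|^2,\ \phi(b)\big)
\]
arising from typical pairs. There are at most $(2q)^d(2d+1)16^d\leq(96q)^d\leq m$ of them. For good $a$, let $M_a$ consist of the edges $(x(a,b),b)$ for the selected partners $b$. It is a matching, since $a$ and $x(a,b)$ determine $b$. The matchings are edge-disjoint, since $x(a,b)$ and $b$ determine $a$.

Suppose a client $x(a,b)$ of $M_a$ has an edge to $b'$ in another matching $M_{a'}$. Then $x(a,b)=x(a',b')$, so $b\neq b'$, and the segments $ab$ and $a'b'$ are diameters of the same sphere. By Thales' theorem and $\phi(b)=\phi(b')$,
\[
\|a-b'\|^2=\|a-b\|^2-\|b-b'\|^2<(\mu+d)-2d=\mu-d.
\]
Thus $b'$ is one of the at most $s$ atypical partners of $a$. Finally, $r/s\geq e^{2d/q^4}/8\geq m^\delta$ for some $\delta=\delta(q)>0$ and all large $m$. \qed

\section{Multi-Round Communication Complexity of Load-Balancing}\label{sec:lb}

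We now turn any suitable sequence of contractors into a lower bound.

\begin{theorem}\label{thm:nested}
For $j\in[p]$, let $G_j$ be an $(m_j,k_j,r_j,s_j)$-contractor, and put $\rho_j:=r_1\cdots r_j$. Suppose that $(p+3)\prod_jm_j\leq n$, that $\rho_p\geq12$, and that
\begin{equation}\label{eq:slack}
\frac{r_j}{s_j}\cdot\prod_{l>j}\frac{r_l}{m_l}\geq2p(p+1)\alpha\qquad\text{for all }j\in[p].
\end{equation}
Then every $p$-phase protocol $\pi$ that finds an $\alpha$-approximate assignment in $n$-vertex graphs with probability at least $\frac23$ satisfies
\[
\|\pi\|\geq\frac{\min_{j\in[p]}k_j\rho_j}{8p\,(2\log n)^p}.
\]
\end{theorem}

We first define the hard distribution and then analyze it. Results~\ref{res:passes} and~\ref{res:space} follow in Section~\ref{sec:parameters}.

\subsection{Nested Graphs and the Hard Input Distribution}

Write $G_j=(L_j,R_j,E_j)$, with matchings $M_{j,i}$ and sets $Y_{j,i}:=N_{G_j\setminus M_{j,i}}(L(M_{j,i}))$. Put $k_{p+1}:=2$ and $\rho_0:=1$. A \emph{$j$-tuple} is an element $\tau$ of $E_1\times\cdots\times E_j$; the only $0$-tuple is the empty one. Let $u(\tau)$ and $v(\tau)$ be the sequences of its client and server endpoints.

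\begin{mdframed}
\textbf{Input distribution.} For $0\leq j\leq p$ and every $j$-tuple $\tau$, draw $F_j(\tau)\in[k_{j+1}]$ uniformly and independently. The clients are $L_1\times\cdots\times L_p$. The servers form $p+1$ disjoint levels.
\begin{itemize}
\item Level $j<p$ is $R_1\times\cdots\times R_j\times L_{j+1}\times\cdots\times L_p$. For every $j$-tuple $\tau$ and every $z=(z_{j+1},\ldots,z_p)\in L_{j+1}\times\cdots\times L_p$ with $z_{j+1}\notin L(M_{j+1,F_j(\tau)})$, the set $\cE_j$ has an edge from $(u(\tau),z)$ to $(v(\tau),z)$.
\item Level $p$ is $R_1\times\cdots\times R_p\times[2]$. For every $p$-tuple $\tau$, the set $\cE_p$ has an edge from $u(\tau)$ to $(v(\tau),F_p(\tau))$.
\end{itemize}
\end{mdframed}

There are at most $(p+3)\prod_jm_j$ vertices, and we add isolated servers to reach $n$. The set $\cE_j$ depends only on the table $F_j$. We give this table to the holder of $\cE_j$.

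Define the sets $\cT_j$ of \textbf{active} $j$-tuples as follows. The empty tuple is active, and
\[
\cT_{j+1}:=\{(\tau,e):\tau\in\cT_j,\ e\in M_{j+1,F_j(\tau)}\}.
\]
By induction, $|\cT_j|=\rho_j$, and both $u(\cdot)$ and $v(\cdot)$ are injective on $\cT_j$. Let $W_j$ be the restriction of $F_j$ to $\cT_j$. Note that $W_{<j}:=(W_0,\ldots,W_{j-1})$ determines $\cT_j$.

\begin{lemma}\label{lem:structure}
Every input has $\opt=1$. Moreover, $W_{<p}$ determines a set $Y$ of at most $\rho_p/(2\alpha)$ servers such that, for each $\tau\in\cT_p$, every neighbor of $u(\tau)$ other than $(v(\tau),F_p(\tau))$ lies in $Y$.
\end{lemma}
\begin{proof}
Given a client, take the longest active tuple $\tau$ for which $u(\tau)$ is a prefix of it. By maximality, $\tau$ contributes an edge at this client. The server of that edge determines $v(\tau)$, hence $\tau$, hence the client. These edges form a matching, so $\opt=1$.

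For $j\in[p]$, let $Y^{(j)}$ contain the servers of levels $j,\ldots,p$ that begin with $(v(\tau'),y)$ for some $\tau'\in\cT_{j-1}$ and $y\in Y_{j,F_{j-1}(\tau')}$. By~\eqref{eq:slack},
\[
|Y^{(j)}|\leq(p+1)\,\rho_{j-1}\,s_j\prod_{l>j}m_l\leq\frac{\rho_p}{2p\alpha}.
\]
Let $Y:=\bigcup_jY^{(j)}$. Fix $\tau=(e_1,\ldots,e_p)\in\cT_p$, and consider an edge at $u(\tau)$ contributed by a tuple $\tau^*\neq\tau$. A proper prefix of $\tau$ contributes no edge at $u(\tau)$. So there is a first position $j$ with $e^*_j\neq e_j$. Let $\tau':=(e_1,\ldots,e_{j-1})$. The edges $e_j^*$ and $e_j$ share their client, and $e_j\in M_{j,F_{j-1}(\tau')}$. Hence $e^*_j$ ends in $Y_{j,F_{j-1}(\tau')}$, and the edge under consideration ends in $Y^{(j)}$.
\end{proof}

\subsection{Analysis of the Input Distribution}

By averaging, we may assume that $\pi$ is deterministic and succeeds with probability at least $\frac23$ on this distribution. Let $\Pi_j$ be the transcript of the first $j$ phases. We track the entropy deficit
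\[
\Delta_j:=\rho_j\log k_{j+1}-\HH(W_j\mid\Pi_j,W_{<j}).
\]
Clearly $\Delta_0=0$.

\begin{observation}\label{obs:independent}
For any $i$ and $j$, the inputs of the players are independent conditioned on $(\Pi_j,W_{<i})$. Also, $\HH(W_j\mid\Pi_{j+1},W_{<j})=\HH(W_j\mid\Pi_j,W_{<j})$ for $0\leq j\leq p$.
\end{observation}
\begin{proof}
Fixing a transcript constrains each player's input separately, and fixing $W_{<i}$ constrains each table separately. This proves the first statement. Given $(\Pi_j,W_{<j})$, the variable $W_j$ is a function of $F_j$. The messages of phase $j+1$ are a function of the inputs of the players who do not hold $F_j$. So the two are conditionally independent.
\end{proof}

Correctness forces the last deficit to be large.

\begin{claim}\label{clm:large}
$\Delta_p\geq\rho_p/4$.
\end{claim}
\begin{proof}
The pair $(\Pi_{p+1},W_{<p})$ determines the set of $\tau\in\cT_p$ for which $u(\tau)$ is assigned outside $Y$. Suppose the output is correct. By Lemma~\ref{lem:structure}, this set has at least $\rho_p-\alpha|Y|\geq\rho_p/2$ elements, and the output reveals $F_p(\tau)$ for each of them. Conditioning on whether the output is correct costs at most one bit, so
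\[
\HH(W_p\mid\Pi_{p+1},W_{<p})\leq1+\tfrac23\cdot\tfrac12\rho_p+\tfrac13\rho_p\leq\tfrac34\rho_p.
\]
Observation~\ref{obs:independent} finishes the proof.
\end{proof}

On the other hand, the deficit grows slowly from one level to the next.

\begin{claim}\label{clm:step}
For $j\in[p]$, we have $\displaystyle\frac{\Delta_j}{\rho_j}\leq\log k_{j+1}\cdot\frac{\Delta_{j-1}}{\rho_{j-1}}+\frac{2\|\pi\|}{k_j\rho_j}$.
\end{claim}
\begin{proof}
Fix a value $\omega$ of $(\Pi_j,W_{<j-1})$. This fixes $\cT_{j-1}$ and leaves $F_j$ independent of $W_{j-1}$. For $\tau\in\cT_{j-1}$ and $i\in[k_j]$, define the block $Q_{\tau,i}:=(F_j(\tau,e))_{e\in M_{j,i}}$. The blocks consist of disjoint sets of entries. Order them arbitrarily, let $b:=r_j\log k_{j+1}$, and put
\[
d_{\tau,i}:=b-\HH(Q_{\tau,i}\mid\text{earlier blocks},\,\omega)\in[0,b].
\]
Given $W_{<j-1}$ alone, the blocks are uniform and independent. Since $\Pi_j$ has at most $\|\pi\|$ bits, the chain rule gives $\Exp_\omega\sum_{\tau,i}d_{\tau,i}\leq\|\pi\|$.

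Once $W_{j-1}$ is also fixed, $W_j$ consists of the blocks $Q_{\tau,W_{j-1}(\tau)}$. Fixing $W_{j-1}$ does not change the distribution of $F_j$. By the chain rule, and since conditioning does not increase entropy, these blocks have joint entropy at least $\sum_\tau(b-d_{\tau,W_{j-1}(\tau)})$. Therefore
\begin{equation}\label{eq:selected}
\Delta_j\leq\Exp\sum_{\tau\in\cT_{j-1}}d_{\tau,W_{j-1}(\tau)}.
\end{equation}
If $b=0$ we are done. Otherwise, for a random $I\in[k]$ and $f:[k]\to[0,1]$, apply~\eqref{eq:jensen} with $w=2^f\leq1+f$. This gives
\[
\Exp f(I)\leq\log k-\HH(I)+\frac2k\sum\nolimits_if(i).
\]
For each $\omega$ and $\tau$, use this with $I=W_{j-1}(\tau)$ and $f(i)=d_{\tau,i}/b$. By~\eqref{eq:selected} and subadditivity of entropy,
\[
\Delta_j\leq b\,\big(\rho_{j-1}\log k_j-\HH(W_{j-1}\mid\Pi_j,W_{<j-1})\big)+\frac{2\|\pi\|}{k_j}=b\,\Delta_{j-1}+\frac{2\|\pi\|}{k_j}.
\]
The equality is Observation~\ref{obs:independent}. Now divide by $\rho_j=r_j\rho_{j-1}$.
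\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Every $k_j$ is at most $n^2$. Iterating Claim~\ref{clm:step} from $\Delta_0=0$ and applying Claim~\ref{clm:large}, we get
\[
\frac14\leq\frac{\Delta_p}{\rho_p}\leq p\,(2\log n)^p\cdot\frac{2\|\pi\|}{\min_jk_j\rho_j}.\qedhere
\]
\end{proof}

\subsection{Proofs of Results~\ref{res:passes} and~\ref{res:space}}\label{sec:parameters}

\begin{proof}[Proof of Result~\ref{res:passes}]
Let $\kappa:=c_1p^2$, where $c_1\geq16$ is an integer constant so large that $\kappa\geq9+2c_0p\log\kappa$ for all $p$. Choose $c$ so that $(2p)^{cp}\geq16\kappa^{2p}$ for all $p$. The assumption on $\gamma$ gives $p\leq\log\log n$ and $n^\gamma\geq2^{\sqrt{\log n}}$. So $n^\gamma$ exceeds every factor of the form $(2p)^{O(1)}(2\log n)^p$. Set
\[
\ell:=\Big\lfloor\frac{\log n}{2\kappa^{2p}}\Big\rfloor\geq4\gamma\log n,\qquad\ell_j:=16^{p-j}\ell,\qquad K_j:=16^{j-1}\kappa^{p-j+1}\leq\kappa^p.
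\]
Take $G_j$ from Theorem~\ref{thm:torus} with parameters $\ell_j$ and $K_j$. Since $K_j\ell_j=\kappa^{p-j+1}\ell_1$, for $0\leq j\leq p$ we have
\begin{equation}\label{eq:inner}
\sum_{l>j}\log m_l\leq2c_0p\log\kappa\cdot\kappa^{p-j}\ell_1\leq\kappa^{p-j+1}\ell_1-9\ell_1.
\end{equation}
For $j=0$, the right side is at most $\kappa^{2p}\ell$, so $\prod_jm_j\leq\sqrt n$.

Replace $G_1$ by a number of disjoint copies of itself, merging corresponding matchings. This scales $m_1,r_1,s_1$ by the same factor and keeps $k_1$. Choose the number of copies so that
\[
\frac{n}{2(p+3)}\leq n_0:=\prod_jm_j\leq\frac{n}{p+3}.
\]
Inequality~\eqref{eq:inner} still holds for $j\geq1$. As $\sum_{l>j}\ell_l\leq\ell_j/15$, the left side of~\eqref{eq:slack} is at least $2^{\ell_j-1-7\ell_j/15}\geq2^{\ell/2-1}\geq n^{2\gamma}/2$. So~\eqref{eq:slack} holds with $\alpha=n^\gamma$. Also $\rho_p\geq2^{\ell-1}\geq12$. By~\eqref{eq:inner} and $\sum_i7\ell_i\leq8\ell_1$,
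\[
k_j\rho_j=n_0\cdot\frac{k_j}{\prod_{l>j}m_l}\cdot\prod_{i\leq j}\frac{r_i}{m_i}\geq n_0\cdot2^{9\ell_1}\cdot2^{-8\ell_1}\geq n_0\cdot n^{4\gamma}.
\]
Theorem~\ref{thm:nested} and Observation~\ref{obs:simulation} give the bound $n^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:space}]
We may assume $\eps<1$. Let $\eps_1:=\eps/3$. Given $\eps_j$, take $\delta_j$ from Theorem~\ref{thm:dense} and let $\eps_{j+1}:=\min\{\eps_j,\delta_j/2\}$. Put
\[
z:=\big\lfloor(n/(p+3))^{1/(2^p-1)}\big\rfloor,\qquad m_j:=z^{2^{p-j}},
\]
and take $G_j$ from Theorem~\ref{thm:dense} with parameters $\eps_j$ and $m_j$. Then $(p+3)\prod_jm_j\leq n$ and $\prod_{l>j}m_l\leq m_j$. The left side of~\eqref{eq:slack} is thus at least $m_j^{\delta_j/2}$. So~\eqref{eq:slack} holds with $\alpha=n^\delta$ for $\delta:=2^{-p-2}\min_j\delta_j$, and $\rho_p\geq12$ for large $n$. Finally,
\[
k_j\rho_j\geq\Big(m_j\prod_{i\leq j}m_i\Big)^{1-\eps/3}=z^{2^p(1-\eps/3)}=\Omega\big(n^{1+1/(2^p-1)-2\eps/3}\big).
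\]
Apply Theorem~\ref{thm:nested} and Observation~\ref{obs:simulation}.
\end{proof}

\section{Load-Balancing Sparsifiers of Linear Size}\label{sec:sparsifier}

We prove a form of Result~\ref{res:sparsifier} in which the edges arrive in batches, as Section~\ref{sec:stream} requires.

\begin{theorem}\label{thm:batch}
Fix $\eps>0$. There is a deterministic procedure that receives the edges of a graph with at most $n$ clients in batches, and keeps only a growing subgraph $H$ with $O_\eps(n)$ edges and a bounded counter per client. For every matching $M$ contained in a single processed batch, $|N_H(L(M))|\geq|M|/n^{\theta+\eps}$.
\end{theorem}

With one batch, this theorem and Proposition~\ref{prop:known} give Result~\ref{res:sparsifier}.

\subsection{An Entropy Inequality}

The constant $\theta$ comes from the following numerical lemma.

\begin{lemma}\label{lem:grid}
Suppose $g:\mathbb{Z}_{\geq0}^2\to[0,1]$ is convex in each argument and satisfies
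\begin{equation}\label{eq:split}
g(i,j)\geq g(i+1,j)+g(i,j+1)\qquad\text{for all }i,j.
\end{equation}
Then $g(1,1)\leq\theta$.
\end{lemma}
\begin{proof}
Averaging $g(i,j)$ with $g(j,i)$ preserves the hypotheses and $g(1,1)$, so assume $g$ is symmetric. Let $d_k:=g(k,k)$ and $e_k:=g(k+1,k)$. Convexity of $g(k+1,\cdot)$ gives
\[
e_k\geq2d_{k+1}-e_{k+1}.
\]
Inequality~\eqref{eq:split} and convexity of $g(k+2,\cdot)$ give
\[
e_k\geq d_{k+1}+g(k+2,k)\geq d_{k+1}+2e_{k+1}-d_{k+2}.
\]
Add these with weights $1/\sqrt3$ and $1-1/\sqrt3$. With $\xi:=1+1/\sqrt3$ we have $(2-\sqrt3)\xi=1-1/\sqrt3$, so the sum reads
\[
e_k-\xi d_{k+1}\geq(2-\sqrt3)\,(e_{k+1}-\xi d_{k+2}).
\]
Since $g$ is bounded and $0<2-\sqrt3<1$, iterating gives $e_0\geq\xi d_1$. By~\eqref{eq:split}, $1\geq d_0\geq2e_0\geq2\xi d_1$. It remains to note that $1/(2\xi)=\theta$.
\end{proof}

\begin{lemma}\label{lem:entropy}
For every $\eta>0$, the following holds for all large $t$. Let $X$ be a random variable with finite support. Let $A_1,B_1,\ldots,A_t,B_t$ be functions of $X$ such that each pair $(A_h,B_h)$ determines $X$. Then there are $h'<h$ with
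\[
\HH(X\mid B_{h'},A_h)\leq(\theta+\eta)\,\HH(X).
\]
\end{lemma}
\begin{proof}
Suppose there are counterexamples with arbitrarily large $t$; they have $\HH(X)>0$. Fix an integer $m\geq2$. For each $(i,j)$ with $i+j\leq m$, color an $(i+j)$-subset of $[t]$ by
\[
\big\lfloor m\cdot\HH(X\mid B_I,A_J)/\HH(X)\big\rfloor,
\]
where $I$ consists of its $i$ smallest elements and $J$ of the others. For large $t$, Ramsey's theorem gives a set of $m$ indices on which each of these colorings is constant. Let $g_m(i,j)$ be that constant divided by $m$. Along a subsequence of values of $m$, the functions $g_m$ converge pointwise to some $g:\mathbb{Z}_{\geq0}^2\to[0,1]$ with $g(1,1)\geq\theta+\eta$.

For functions $Z,U,V$ of $X$, the inequality $\HH(U,V\mid Z)\leq\HH(U\mid Z)+\HH(V\mid Z)$ can be written as
\[
\HH(X\mid Z)+\HH(X\mid Z,U,V)\geq\HH(X\mid Z,U)+\HH(X\mid Z,V).
\]
For $i+j+2\leq m$, pick $I<h<h^*<J$ among the $m$ indices, with $|I|=i$ and $|J|=j$. Let $Z:=(B_I,A_J)$. Taking $(U,V)=(B_h,B_{h^*})$ or $(A_h,A_{h^*})$ and passing to the limit shows that $g$ is convex in each argument. Taking $(U,V)=(B_h,A_h)$ makes the second term vanish and gives~\eqref{eq:split}. This contradicts Lemma~\ref{lem:grid}.
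\end{proof}

\subsection{The Greedy Sparsifier}

Let $\beta:=n^{\theta+\eps/2}$. Fix $t>4/\eps$ large enough for Lemma~\ref{lem:entropy} with $\eta=\eps/4$.

\begin{mdframed}
\textbf{Greedy sparsifier.} Start with $H=\emptyset$ and all counters at zero. While the current batch has a matching $M$ whose clients all have the same counter value and for which $|N_H(L(M))|<|M|/\beta$, add $M$ to $H$ and increase the counters of $L(M)$ by one.
\end{mdframed}

\begin{lemma}\label{lem:depth}
No counter reaches $t^2$.
\end{lemma}
\begin{proof}
Suppose one does, and stop the procedure then. Let $L_j$ be the set of clients with counter at least $j$. Since $|L_0|\leq n$ and $|L_{t^2}|\geq1$, some $j\leq t^2-t$ has $|L_{j+t}|\geq n^{-1/t}|L_j|$. Let $X$ be uniform on $L_{j+t}$. For $h\in[t]$, let $A_h$ be the matching that raised the counter of $X$ to $j+h$, and let $B_h$ be the partner of $X$ in it. The pair $(A_h,B_h)$ determines $X$.

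The possible values of $A_h$ cover disjoint subsets of $L_j$. By~\eqref{eq:jensen}, $\HH(A_h)+\Exp\log|A_h|\leq\log|L_j|$, and so
\[
\HH(X\mid A_h)=\log|L_{j+t}|-\HH(A_h)\geq\Exp\log|A_h|-\frac{\log n}{t}.
\]
For $h'<h$, the server $B_{h'}$ was in $N_H(L(A_h))$ just before $A_h$ was added. Hence $\HH(B_{h'}\mid A_h)\leq\Exp\log|A_h|-\log\beta$. Subtracting,
\[
\HH(X\mid B_{h'},A_h)\geq\Big(\theta+\frac\eps2-\frac1t\Big)\log n>\Big(\theta+\frac\eps4\Big)\HH(X)
\]
for all $h'<h$. This contradicts Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
By Lemma~\ref{lem:depth}, the loop terminates and $H$ has fewer than $t^2n$ edges. Let $M$ be a matching in a batch that has just been processed. At least $|M|/t^2$ of its clients have the same counter value. Their edges in $M$ do not trigger the loop, so $|N_H(L(M))|\geq|M|/(t^2\beta)\geq|M|/n^{\theta+\eps}$. Later batches only enlarge $H$.
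\end{proof}

\section{A Single-Pass Algorithm for Load-Balancing}\label{sec:stream}

Fix $\eps>0$ and let $\alpha:=n^{\sigma+\eps}$. We handle one size of matchable set at a time.

\begin{theorem}\label{thm:stream}
For each $r\in[n]$, a single-pass algorithm with $\Ot(n)$ space computes a subgraph $H$ such that, with probability $1-O(n^{-2})$, every matchable set $X$ of size $r$ has $|N_H(X)|>r/\alpha$.
\end{theorem}

Run this algorithm in parallel for all powers of two $r\leq n$. Subsets of matchable sets are matchable, so the union of the outputs is a $2\alpha$-sparsifier with probability $1-O(1/n)$. An optimal assignment in this union gives Result~\ref{res:algorithm}, by Proposition~\ref{prop:known}.

\subsection{The Algorithm}

Note that $\sigma-\theta=1-3\sigma>0$. Set
\[
D:=\lceil n^{\sigma-\theta}\rceil,\quad\ell:=\lceil100\ln n\rceil,\quad\lambda:=\Big\lceil\frac{10nD}{r}\Big\rceil,\quad b:=\frac{400\ell n}{\alpha},\quad\lambda':=\Big\lceil\frac{10b}{r}\Big\rceil.
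\]
Each client builds a \emph{list} of at most $D$ neighbors, and is \emph{full} once its list has $D$ entries. The lists are not stored. We keep only the length of each list, its marked entries, and the number of lists containing each server.

\begin{mdframed}
\textbf{Initialization.} Mark each server independently with probability $\ell/D$. For each client, sample $\ell$ positions from $[D]$ independently and uniformly.

\medskip\noindent\textbf{On an edge $(u,v)$,} perform one of the following steps.
\begin{enumerate}
\item If $u$ is not full and $v$ is in fewer than $\lambda$ lists, append $v$ to the list of $u$ and call the edge \emph{listed}. Store it if its position was sampled for $u$. If $u$ is now full, it joins \emph{group} $z$ for every marked $z$ in its list.
\item If $u$ was already full, consider each group containing $u$. If the group has no edge at $u$ and fewer than $\lambda'$ edges at $v$, store $(u,v)$ as an edge of that group.
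\item Otherwise, discard the edge.
\end{enumerate}
Feed all listed edges, in batches of $n$, to the procedure of Theorem~\ref{thm:batch} with parameter $\eps/2$. The last batch may be smaller.

\medskip\noindent\textbf{Output} the union $H$ of that procedure's subgraph and all stored edges.
\end{mdframed}

The algorithm aborts if a list gets more than $2\ell$ marked servers. So it holds $O_\eps(n\ell)$ edges and counters at any time.

\subsection{Analysis}

\begin{claim}\label{clm:events}
With probability $1-O(n^{-2})$, all of the following hold.
\begin{enumerate}
\item[(a)] Every list has at most $2\ell$ marked servers, and every full list has at least $\ell/2$.
\item[(b)] For all $k\geq1$, if $k$ lists have a union of size at most $kD/5$, then this union has fewer than $k\ell/2$ marked servers.
\item[(c)] For all $Y\subseteq R$, at most $|Y|$ full clients have all their sampled entries in $Y$ but more than $D/10$ entries outside $Y$.
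\end{enumerate}
\end{claim}
\begin{proof}
The lists depend only on the stream. By the Chernoff bounds, (a) fails with probability at most $2ne^{-\ell/8}$, and (b) with probability at most $\sum_{k\geq1}n^ke^{-k\ell/15}$. Statement (c) is trivial for $Y=\emptyset$. For $|Y|=s\geq1$, take a union bound over $Y$ and over $s$ offending clients. So (c) fails with probability at most $\sum_{s\geq1}n^{2s}\,0.9^{\ell s}$. All three bounds are $O(n^{-2})$.
\end{proof}

Assume these events. Suppose for contradiction that a matching $M$ covers a set $X=L(M)$ of size $r$, and that $Y:=N_H(X)$ has size $s\leq r/\alpha$. Let $X'$ consist of the full clients of $X$ with at most $D/10$ entries outside $Y$. By (c), at most $s\leq r/10$ full clients of $X$ are outside $X'$.

\begin{claim}\label{clm:cover}
There is a set $Z$ of at most $20\ell s/D$ groups that covers $X'$.
\end{claim}
\begin{proof}
Assume $X'\neq\emptyset$. Take a maximal family of clients in $X'$ whose sets of marked entries are pairwise disjoint. Let $k$ be its size, and let $Z$ be the union of these sets. By maximality, the groups in $Z$ cover $X'$. By (a), $k\ell/2\leq|Z|\leq2k\ell$. By (b), the union of the $k$ lists has more than $kD/5$ servers, and at most $kD/10$ of them are outside $Y$. So $k\leq10s/D$.
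\end{proof}

\begin{claim}\label{clm:late}
At most $r/5$ clients of $X'$ are already full when their edge of $M$ arrives.
\end{claim}
\begin{proof}
A group has at most $\lambda\leq20nD/r$ members. So the sizes of the groups in $Z$ sum to at most $400\ell sn/r\leq b$. If $b\leq r/10$ we are done. Otherwise $\lambda'\leq20b/r$. For each client $u$ in question, fix a group $z\in Z$ containing it.

If group $z$ never stores an edge at $u$, then it has $\lambda'$ edges at the partner $v$ of $u$ in $M$. There are at most $b/\lambda'\leq r/10$ such pairs $(z,v)$, and each accounts for at most one client. If group $z$ does store an edge at $u$, that edge ends in $Y$. The number of such clients is at most
\[
|Z|\cdot s\cdot\lambda'\leq\frac{20\ell s^2}{D}\cdot\frac{8000\ell n}{\alpha r}\leq\frac{160000\,\ell^2n}{D\alpha^3}\cdot r\leq\frac{r}{10},
\]
because $D\alpha^3\geq n^{1+3\eps}$.
\end{proof}

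\begin{proof}[Proof of Theorem~\ref{thm:stream}]
By Claim~\ref{clm:late}, at most $r/5+r/10$ edges of $M$ arrive at a client that is already full. Any other edge of $M$ is listed unless its server is in $\lambda$ lists, and there are at most $nD/\lambda\leq r/10$ such servers. So at least $r/2$ edges of $M$ are listed.

At most $nD$ edges are listed in total, so there are at most $D$ batches. One batch contains at least $r/(2D)$ edges of $M$. By Theorem~\ref{thm:batch},
\[
s\geq\frac{r}{2D\,n^{\theta+\eps/2}}\geq\frac{r}{4n^{\sigma+\eps/2}}>\frac r\alpha,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{ABLLW25}

\bibitem[ABL23]{ABL23} S.~Assadi, A.~Bernstein, and Z.~Langley. All-norm load balancing in graph streams via the multiplicative weights update method. In \emph{ITCS}, 2023.

\bibitem[ABLLW25]{ABLLW25} S.~Assadi, A.~Bernstein, Z.~Langley, L.~C. Lau, and R.~Wang. Streaming and communication complexity of load-balancing via matching contractors. In \emph{SODA}, 2025. arXiv:2410.16094.

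\bibitem[AKNS24]{AKNS24} S.~Assadi, C.~Konrad, K.~K. Naidu, and J.~Sundaresan. $O(\log\log n)$ passes is optimal for semi-streaming maximal independent set. In \emph{STOC}, 2024.

\bibitem[AMS12]{AMS12} N.~Alon, A.~Moitra, and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. In \emph{STOC}, 2012.

\bibitem[FLN$^+$02]{FLNRRS02} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem[GKK12]{GKK12} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.

\bibitem[HMT26]{HMT26} G.~Hoppenworth, S.~Mahabadi, and J.~Tarnawski. Improved sparsification for load balancing. arXiv:2611.39329, 2026.

\bibitem[Kap13]{Kap13} M.~Kapralov. Better bounds for matchings in the streaming model. In \emph{SODA}, 2013.

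\bibitem[KN24]{KN24} C.~Konrad and K.~K. Naidu. An unconditional lower bound for two-pass streaming algorithms for maximum matching approximation. In \emph{SODA}, 2024.

\bibitem[KR13]{KR13} C.~Konrad and A.~Ros\'en. Approximating semi-matchings in streaming and in two-party communication. In \emph{ICALP}, 2013.

\bibitem[LNNS26]{LNNS26} Y.~P. Liu, K.~Naidu, H.-A. Nguyen, and J.~Sundaresan. An unconditional space-approximation lower bound for semi-streaming matching. arXiv:2610.36577, 2026.

\bibitem[MV17]{MV17} A.~McGregor and H.~T. Vu. Better streaming algorithms for the maximum coverage problem. In \emph{ICDT}, 2017.

\end{thebibliography}

\end{document}
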